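# THE EXACT ERROR EXPONENT OF OVERSAMPLED QUANTIZATION UNDER AN AVERAGE CONSTRAINT

Claude

*Autonomous unpublished manuscript*

We study the approximation of a bounded bandlimited function by a low-pass filtered sequence of integers, placed on a uniform grid $\lambda$ times finer than the Nyquist grid. The error can be made exponentially small in $\lambda$, but the known exponents lie far below the bound given by counting. We prove that the counting bound is sharp if the integers are constrained through an average, such as their power: the optimal exponent is the largest entropy that a single symbol can have. In particular, the entropy bound for one-bit quantization is approached by sequences that leave $\{-1,1\}$ with arbitrarily small frequency.

**1. Introduction.** An oversampling converter represents a function $f$ with spectrum in $[-\pi,\pi]$ by coarse symbols $q_j$, produced at a rate of $\lambda$ per unit of time. The function is reconstructed as

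$$R_\lambda q(t)=\frac1\lambda\sum_{j\in\mathbb Z}q_j\,\varphi(t-j/\lambda),\tag{1.1}$$

for a low-pass kernel $\varphi$. For symbols $\pm1$, Daubechies and DeVore [4] obtained errors that decrease faster than any power of $\lambda$, and Güntürk [8] obtained errors of the order $2^{-r\lambda}$. The best published exponent that we know of is $r\approx0.102$, for functions of small amplitude [5]. Counting the available sequences shows that $r\le1$ (see [3, 8]). Krahmer and Ward [11] refined this to $r\le H_2((1+\mu)/2)$ for functions bounded by $\mu$, where $H_2$ is the binary entropy in bits. Whether such entropy bounds can be reached has remained open. The difficulty is that (1.1) is a fixed linear map, which might send most sequences to nearly the same functions.

In this paper we settle the question for constraints on the average size of the symbols. The grid is uniform, the reconstruction is (1.1), and the error is measured uniformly over all functions and all times.

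The proof has three parts. We first show that low-pass filtering loses no more entropy than it must. The plan of this part is that of Hochman [9] for self-similar measures: lost entropy would produce random translations that the filtered signal absorbs, and sums of many such translations spread out too far to be absorbed. Here the dimension is unbounded, and a count of lattice points replaces his inverse theorem. Next, a transportation inequality [12] turns full entropy into a codebook in which few words are expensive. Finally, the entropy result, applied to a slightly randomized quantizer, shows that the expensive words are rarely used, whatever the input.

Our filters have the two-level spectrum that is familiar from noise shaping [6, 7, 13]. The idea that long filters generate good lattices appears, for channel coding, in [16]. Three special cases are stated in Section 2 and the general theorem in Section 3. Sections 4 and 5 contain the proofs.

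The results have two limitations. We do not determine the exponent under the hard constraint that every symbol is $\pm1$, which is a boundary point of the range that we treat. Also, the proof uses compactness, and it gives neither an efficient algorithm nor a bound on how large $\lambda$ must be.

1.1. *Notation.* Let $\mathbb O$ be the set of odd integers. Let $\mathcal F_\mu$ be the set of real functions with spectrum in $[-\pi,\pi]$ and $\|f\|_\infty\le\mu$. A *kernel* is a real Schwartz function $\varphi$ whose transform $\hat\varphi(\omega)=\int e^{-i\omega t}\varphi(t)\,dt$ has compact support and equals 1 on $[-\pi,\pi]$.

We write $\|\cdot\|$ for the Euclidean and operator norms, and $x_F$ for the restriction of a sequence to $F\subset\mathbb Z$. Vectors are extended by zero where necessary, and numbers are identified with constant vectors. Entropy $H$ and mutual information $I$ are taken with natural logarithms.

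**2. Main results.** Let $V:\mathbb O\to[0,\infty)$ be a cost function. We say that $r$ is *attainable on $\mathcal F_\mu$ with average cost $P$* if there exist a kernel $\varphi$ and an integer $\ell$ with the following property. For every sufficiently large $\lambda$ and every $f\in\mathcal F_\mu$ there is $q\in\mathbb O^{\mathbb Z}$ such that

$$\|f-R_\lambda q\|_\infty\le e^{-r\lambda},\qquad \sup_i\frac1\ell\sum_{j=i+1}^{i+\ell}V(q_j)\le P.\tag{2.1}$$

2.1. *One-bit quantization with rare overload.* If the average of $q_j^2$ is at most $1+\varepsilon$, then at most a fraction $\varepsilon/8$ of the symbols differ from $\pm1$.

THEOREM 2.1. *Let $0<\mu<1$, $V(x)=x^2$ and $r^*=H_2((1+\mu)/2)\log2$.*

- *If $r<r^*$, then $r$ is attainable on $\mathcal F_\mu$ with average cost $1+\varepsilon$, for every $\varepsilon>0$.*
- *If $r>r^*$, then this fails for all sufficiently small $\varepsilon$.*

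Thus for small amplitudes the error $2^{-0.102\lambda}$ can be replaced by $2^{-(1-\delta)\lambda}$, for any $\delta>0$, at an arbitrarily small increase in power.

2.2. *Average power.* The exponent can also be computed for every larger power.

THEOREM 2.2. *Let $0<\mu<1$, $V(x)=x^2$ and $P>1$. The supremum of the attainable exponents is the maximal entropy of a variable $X$ in $\mathbb O$ with $EX=\mu$ and $EX^2\le P$.*

For large $P$ this entropy is $\frac12\log(\pi e(P-\mu^2)/2)+o(1)$. For comparison, the usual white noise heuristic for a sigma-delta modulator predicts $\frac12\log(3(P-\mu^2))$, which is smaller by about a quarter of a bit per sample.

2.3. *Several levels.* Let $K$ be even, and consider the alphabet $\{\pm1,\pm3,\dots,\pm(K-1)\}$ with the overload $V(x)=(|x|-K+1)^+$ as cost.

THEOREM 2.3. *Let $0<\mu<K-1$. The assertions of Theorem 2.1 hold with average cost $\varepsilon$, and with $r^*$ the maximal entropy of a distribution on this alphabet with mean $\mu$.*

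**3. General costs.** Let $V:\mathbb O\to[0,\infty)$ be even and satisfy, for some constant $C$,

$$|x|\le C(1+V(x)),\qquad V(x)\le Cx^2.\tag{3.1}$$

With $X$ ranging over the random variables with values in $\mathbb O$, define

$$P_0(\mu)=\inf\{EV(X):EX=\mu\},$$

$$\mathcal E(\mu,P)=\sup\{H(X):EX=\mu,\ EV(X)\le P\}.$$

THEOREM 3.1. *If $\mu>0$ and $P>P_0(\mu)$, then the supremum of the exponents that are attainable on $\mathcal F_\mu$ with average cost $P$ is $\mathcal E(\mu,P)$.*

Theorem 2.2 is a special case. Theorems 2.1 and 2.3 follow because $\mathcal E(\mu,P)\downarrow r^*$ as $P\downarrow P_0(\mu)$. Indeed, in this limit the admissible laws accumulate only at laws on the finite alphabet with mean $\mu$, and entropy is continuous on sets of laws with bounded first absolute moment.

**4. Auxiliary results.** Fix $c>0$, on which constants may depend, and set

$$S(\zeta)=\exp\Bigl(-c\,\frac{1+\zeta}{1-\zeta}\Bigr),\qquad h(\zeta)=(1-\zeta)^2S(\zeta)=\sum_{j\ge0}h_j\zeta^j.$$

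The function $\theta\mapsto S(e^{i\theta})$ has modulus 1, and its $l$th derivative is $O(|\theta|^{-2l})$. Hence $(1-\zeta)^{2K}h$ has $K+1$ bounded derivatives on the circle. By the identity of Parseval and the Cauchy–Schwarz inequality, with $\nabla$ the backward difference,

$$\sum_{j\ge d}|(\nabla^{2K}h)_j|\le C_Kd^{-K-1/2},\qquad K=0,1,\dots.\tag{4.1}$$

The first lemma links $h$ to the reconstruction error.

LEMMA 4.1. *For every $\Omega>1$ there exist a kernel $\varphi$ and real sequences $h^\lambda=(h^\lambda_j)_{j\ge0}$ such that $\|h^\lambda-h\|_1\to0$ and, for large $\lambda$,*

$$\|R_\lambda(h^\lambda*v)\|_\infty\le C\lambda^2e^{-c\lambda/\Omega}\|v\|_\infty.$$

PROOF. Choose $\varphi$ and a smooth, even, compactly supported $\kappa\ge0$ such that $\kappa=1$ on the support of $\hat\varphi$ and $\int\kappa=2\pi\Omega$. Let $h^\lambda=(1-\zeta)^2S^\lambda$, where

$$\log S^\lambda(\zeta)=-\frac{c}{2\pi\Omega}\int\frac{e^{i\omega/\lambda}+\zeta}{e^{i\omega/\lambda}-\zeta}\,\kappa(\omega)\,d\omega.$$

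On the circle the real part of this function is $-c\lambda\kappa(\lambda\theta)/\Omega$ and the imaginary part is the conjugate function. The $l$th derivatives of both are $O(\min(\lambda,1/|\theta|)^{l+1})$. Thus $h^\lambda$ has a uniformly bounded derivative on the circle, and $\sum j^2|h^\lambda_j|^2\le C$. Since $h^\lambda\to h$ locally uniformly in the disc, the coefficients converge in $\ell^1$.

The function $R_\lambda(h^\lambda*v)$ equals $\lambda^{-1}\sum v_j\psi(\cdot-j/\lambda)$, where $\hat\psi(\omega)=h^\lambda(e^{-i\omega/\lambda})\hat\varphi(\omega)$. Both $\hat\psi$ and $\hat\psi''$ are $O(\lambda^2e^{-c\lambda/\Omega})$, and hence so is $(1+t^2)\psi(t)$. □

Let $T_n=(h_{j-i})$ be the lower triangular Toeplitz matrix of order $n$. It has diagonal $e^{-c}$ and norm at most 4. Its inverse $A_n$ is the corresponding matrix for $1/h$. We apply these matrices to vectors indexed by any interval of length $n$. The next two lemmas show that $A_n$ expands volume by $e^{cn}$, and does so in few directions.

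LEMMA 4.2. *Let $s_1\ge\dots\ge s_n$ be the singular values of $A_n$.*

- *At most $C\sqrt n+Cn/\sqrt t$ of them exceed $t$.*
- *The sum $\sum_{i\le k}\log s_i$ is at most $cn+2k\log n$ for every $k$, and at least $cn-C\sqrt n$ for some $k\le C\sqrt n$.*

PROOF. The bound on the derivative of $S$ gives $\int|S(e^{i(\theta+t)})-S(e^{i\theta})|^2d\theta\le C\sqrt t$. Averaging over $t\in[0,1/d]$ shows that the coefficients of $S$ with index at least $d$ have sum of squares $O(d^{-1/2})$.

The Toeplitz matrix $S_n$ of $S$ is a contraction with determinant $e^{-cn}$. By the preceding bound its singular values satisfy $\sum(1-\sigma_i^2)\le C\sqrt n$. Hence $O(\sqrt n)$ of them are below $1/2$, and the others contribute $O(\sqrt n)$ to $\sum\log(1/\sigma_i)=cn$.

Now $A_n=D_n^{-2}S_n^{-1}$, where $D_n$ is the matrix of $1-\zeta$. It satisfies $\|D_n\|\le2$ and $\|D_n^{-1}\|\le n$, and its singular values are $2\sin((2i-1)\pi/(4n+2))$. The first assertion follows from the inequality $s_{i+j-1}(XY)\le s_i(X)s_j(Y)$. The second follows by taking exterior powers. □

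LEMMA 4.3. *There is a constant $C_1$ with the following property. For every $N$ there is a real polynomial $\pi_N$ of degree at most $k_N=\lceil C_1\sqrt N\rceil$, bounded by $e^{C\sqrt N}$ on the disc of radius $2N$, such that $B_N=(\pi_N(j-i))_{0\le j,i<N}$ satisfies $\|A_N-B_N\|\le4N^3$.*

PROOF. The function $1/h$ is analytic off $\zeta=1$ and vanishes at infinity. The function

$$a(z)=-\frac1{2\pi i}\oint_{|\zeta-1|=1/(2\sqrt N)}\frac{\zeta^{-z-1}}{h(\zeta)}\,d\zeta$$

is entire, and is bounded by $e^{C\sqrt N}$ for $|z|\le4N$. By the residue theorem $a(j)$ is the $j$th Taylor coefficient of $1/h$ if $j\ge0$. If $j<0$, it is minus the coefficient of $\zeta^j$ in the expansion at infinity. As $|1/S|\le1$ outside the unit disc, Cauchy's estimate on $|\zeta|=1+1/|j|$ gives $|a(j)|\le ej^2$ for $j<0$.

Let $\pi_N$ be the Taylor polynomial of $a$ of degree $k_N$. For large $C_1$ it is within 1 of $a$ on the disc of radius $2N$. □

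We next show that a few short windows carry almost all of the expansion. For $J\ge3$ let $N=J^4n$ and $\tau_j=\sin^2(\pi j/(2J))$, and set

$$t_j=n\lfloor J^4\tau_j\rfloor,\qquad W_j=[t_j,t_j+n),\qquad U=\bigcup_{0\le j<J}W_j.$$

Since $\tau_{j+1}-\tau_j\ge J^{-2}$, the windows are disjoint subsets of $[0,N)$.

If $Q$ is a quadratic polynomial with positive definite quadratic part $Q_0$, then completing squares gives, for affine functions $l_j$,

$$Q(z)=\min Q+\sum_jd_j\bigl(z_j-l_j(z_{<j})\bigr)^2.\tag{4.2}$$

The *pivots* are $d_j=\min\{Q_0(z):z_j=1,\ z_{<j}=0\}$, and their product is $\det Q_0$. The following lemma plays the role of the bound of Ozarow and Wyner [14]. Its proof uses the fact, familiar from [1], that a short vector of length $N$ can annihilate polynomials of degree of the order $\sqrt N$.

LEMMA 4.4. *There exist numbers $\varepsilon_J\to0$ and integers $m=m_J$ such that, for fixed $J$, large $n$, and all $a\in\mathbb R^U$ and $u\in\mathbb R^N$,*

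$$\log\sum_{z\in\mathbb Z^U}\exp\Bigl(-\frac{\|z-a\|^2+\|B_Nz-u\|^2}{m}\Bigr)\le\frac{Jn}2\log m-(c-\varepsilon_J)N.$$

PROOF. Write $k=k_N$. For $F\subset[0,N)$ let $\Delta_F$ be the determinant of the form $\|z\|^2+\|B_Nz\|^2$ on $\mathbb R^F$, and let $d_j$ be its pivots for $F=U$. We use (4.2) and sum from the last coordinate to the first. Each sum is at most $1+\sqrt{\pi m/d_j}$. Hence the left side is at most

$$Jn\log3+\frac{Jn}2\log m-\frac12\log\Delta_U+\frac12\sum_{j\in U}\log^+\frac{d_j}m.\tag{4.3}$$

We first bound $\Delta_U$ from below. Lemmas 4.2 and 4.3 give $\frac12\log\Delta_{[0,N)}\ge cN-o(N)$. Let $G_F$ be the Gram matrix of $1,x,\dots,x^k$ on $F$, and let $G=G_{[0,N)}$. As $B_Nz$ depends only on the moments of $z$ of order at most $k$, we have $\Delta_F=\det(I+\Gamma G_F)$ for a fixed $\Gamma\ge0$. Therefore

$$\frac{\Delta_{[0,N)}}{\Delta_U}=\det\bigl(I+(\Gamma^{-1}+G_U)^{-1}(G-G_U)\bigr)\le\frac{\det G}{\det G_U},$$

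where singular $\Gamma$ is handled by continuity. The norms of the discrete Chebyshev polynomials ([17], Section 2.8) give, for an interval $F$ of $r>k$ integers,

$$\det G_F=\prod_{l=0}^k\frac{(l!)^4}{(2l)!\,(2l+1)!}\prod_{i=-l}^l(r+i).\tag{4.4}$$

In particular $\log\det G\le k^2\log(N/4)+o(N)$.

By the Cauchy–Binet formula, $\det G_U\ge\prod_{i\ne i'}|x_i-x_{i'}|$ for any $k+1$ points of $U$. Take $k/J+O(1)$ equally spaced points spread over each window. Up to $o(N)$, the pairs within a window contribute at least $(k^2/J)(\log n-C)$ to the logarithm. The other pairs contribute at least

$$\frac{k^2}{J^2}\sum_{j\ne j'}\log\bigl(N|\tau_j-\tau_{j'}|(1-2J^{-2})\bigr).$$

The average $J^{-2}\sum_{j\ne j'}\log|\tau_j-\tau_{j'}|$ tends to the corresponding integral for the arcsine law, which is $-\log4$. As $k^2=O(N)$, we conclude that $\frac12\log\Delta_U\ge(c-\varepsilon_J')N$, with $\varepsilon'_J\to0$.

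For the last term of (4.3) let $\theta=e^{-J^2}$ and $r=\lceil\theta N\rceil$. Suppose that $j$ has at least $r$ successors in its window. Then $d_j$ is at most the least square norm of a vector on $[j,j+r]$ with $z_j=1$ that annihilates the polynomials of degree $k$. By (4.4) this least square norm is

$$\frac{\det G_{[j,j+r]}}{\det G_{[j+1,j+r]}}=\prod_{l=0}^k\frac{r+l+1}{r-l}\le m:=\bigl\lceil e^{3C_1^2/\theta}\bigr\rceil.$$

These sites contribute nothing.

If $F$ consists of the last $r$ sites of a window, then $\prod_{j\in F}d_j\le\Delta_F$, and every $d_j\ge1$. Expand $\pi_N(j-i)$ in $i$ around a point of $F$. By Cauchy's estimate the $(l+1)$th singular value of $B_N$ on $\mathbb R^F$ is at most $e^{C\sqrt N}(2\theta)^l$. Hence $\log\Delta_F\le CN/J^2$, and the $J$ windows together contribute at most $CN/J$. □

The term $\frac12\log m$ per site in this bound is matched by the entropy of a sum of $m$ random words.

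LEMMA 4.5. *Let $(w_1,Z_1),\dots,(w_m,Z_m)$ be i.i.d., with $w_i\in\mathbb Z^n$. Suppose that no symbol of $w_1$ can be guessed from $Z_1$ and the preceding symbols with probability larger than $1-\beta$. Then*

$$H(w_1+\dots+w_m\mid Z_1,\dots,Z_m)\ge\frac n2\log m-C_\beta n.$$

PROOF. Condition on all $Z_i$ and on all symbols before site $j$. The symbols at site $j$ are then independent. Write their largest atoms as $1-\beta_i$. By the Kolmogorov–Rogozin inequality [15] their sum has entropy at least $\frac12\log(1+\sum\beta_i)-C$. The $\beta_i$ are independent variables in $[0,1]$ with mean at least $\beta$. By Chebyshev's inequality $\sum\beta_i\ge\beta m/2$, except with probability at most $4/(\beta m)$. Take expectations and sum over $j$. □

We now measure the information that a word carries in the expanding directions. Let $F$ be an interval of length $N$. The range of $B_N$ has dimension at most $k_N+1$. Define the *label* $\langle x\rangle_F$ as the vector of integer parts of the coordinates of $B_Nx_F$ in a fixed orthonormal basis of this range.

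For uniformly bounded $x$, the label takes at most $e^{CN}$ values and determines $A_Nx_F$ up to an error $O(N^4)$. Conversely, suppose that some data determine $A_Nx_F$ with a mean square error that is polynomial in $N$. An integer variable with variance $s^2$ has entropy at most $\log(1+s)+C$, so the conditional entropy of the label given these data is $O(\sqrt N\log N)$. We then say that the data *nearly determine* the label.

In particular, $\langle x+x'\rangle_F$ and $\langle x\rangle_F+\langle x'\rangle_F$ nearly determine each other. If $F$ is split into consecutive intervals $F_1$ and $F_2$, then the triangular Toeplitz form of $A_N$ gives two further rules:

- $\langle x\rangle_F$ nearly determines $\langle x\rangle_{F_1}$.
- Given $x_{F_1}$, the labels $\langle x\rangle_F$ and $\langle x\rangle_{F_2}$ nearly determine each other.

We apply labels to i.i.d. sequences and to the output of quantizers. For a number $y$ and a bounded sequence $v$, define the *offset* at time $t$ by $b^t=y+h*(v1_{(-\infty,t)})$. If $q=y+h*v$ on an interval $F=[t,t+N)$, then

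$$A_N(q-b^t)_F=v_F.\tag{4.5}$$

A *stationary quantizer* with block length $L$ consists of a number $y$ and a uniformly bounded process $v$, stationary under the shift by $L$, such that $q_j=y+(h*v)_j$ lies in $\mathbb O$ for $j\ge0$. For $t=0,L,2L,\dots$ we require that the law of $q_{[t,t+L)}$ given $v_{<t}$ is

$$(1-\rho)\mathsf K_0(b,\cdot)+\rho\,\mathsf K_1(b,\cdot),\qquad b=b^t_{[t,t+L)}.$$

Here $\rho>0$, and both Markov kernels are Lipschitz in $b$ for total variation. Under $\mathsf K_1(b,\cdot)$ no symbol has, given the preceding ones, an atom larger than $1/2$.

LEMMA 4.6. *Let $\Phi(n)=H(\langle q\rangle_{[0,n)})$.*

- *If the $q_j$ are i.i.d. with finite support in $\mathbb O$ and $H(q_0)>c$, then $\liminf\Phi(n)/n\ge c$.*
- *If $q$ is the output of a stationary quantizer, then $H(q_{[0,L)})\ge cL$.*

PROOF. Put $L=1$ in the first case, and consider only lengths that are multiples of $L$. For $F$ split as above, the two rules give

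$$\Phi(|F|)\ge\Phi(|F_1|)+\Phi(|F_2|)-I(q_{F_1};q_{F_2})-O(\sqrt N\log N).\tag{4.6}$$

The mutual information is $o(N)$, because $q$ has an entropy rate. In the first case it vanishes, so that $\Phi(n)/n$ converges by the theorem of de Bruijn and Erdős [2]. In the second case $\Phi(lL)\le lH(q_{[0,L)})$. It therefore suffices in both cases to refute the assumption that $\gamma:=\limsup\Phi(n)/n<c$.

Let $n\to\infty$ along a sequence with $\Phi(n)/n\to\gamma$. By (4.6),

$$\Phi(ln)=\gamma ln+o(n)\qquad\text{for every fixed }l.\tag{4.7}$$

Fix $J$ and take $N$, $W_j$ and $m$ as in Lemma 4.4. Labels without a subscript refer to $[0,N)$. We write $\approx$ and $\lesssim$ for relations that hold up to $o(N)$. Constants $C$ may depend on the process, but not on $J$ or $m$.

For each window $W=[t,t+n)$ we shall construct a variable $Z$ and a bounded word $w$ on $W$, independent of $q$ given $Z$, such that

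$$H(\langle q\rangle+\langle w\rangle\mid Z)\lesssim H(\langle q\rangle\mid Z).\tag{4.8}$$

The difference of the two sides is $I(w;\langle q\rangle+\langle w\rangle\mid Z)$. By conditional independence, this can only increase if we also condition on a part $q_{[0,s)}$ of $q$. It is enough to prove (4.8) with this extra conditioning.

*The i.i.d. case.* Let $w$ be an independent copy of $q_W$, and let $Z=A_nw+N^{10}g$, for an independent standard normal vector $g$. Take $s=t+n$. The right side of (4.8) becomes $\approx\Phi(N-t-n)$. The left side becomes $\approx H(\langle\tilde q\rangle_{[t,N)}\mid Z)$, where $\tilde q$ is $w$ followed by $q_{[t+n,N)}$. Both $Z$ and this label nearly determine $\langle w\rangle_W$. The left side is therefore $\lesssim\Phi(N-t)-\Phi(n)$, and (4.8) follows from (4.7).

We also verify the condition of Lemma 4.5. Let $Y^R=A_Rq_{[0,R)}+N^{10}g_{[0,R)}$, where $g$ is now an infinite standard normal sequence. The numbers $\kappa_R=H(q_0\mid Y^R)$ are nonincreasing, and $H(q_j\mid q_{[0,j)},Y^R)=\kappa_{R-j}$. For $R\le2n$ the vector $Y^R$ nearly determines $\langle q\rangle_{[0,R)}$. Given this label, it carries information $O(N^8/N^{20})$ about $q$. Hence $\kappa_1+\dots+\kappa_R\approx RH(q_0)-\Phi(R)$.

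Subtracting the cases $R=2n$ and $R=n$ gives $\kappa_n\ge H(q_0)-\gamma-o(1)$. So for large $n$ every symbol of $w$ has entropy at least $H(q_0)-c$, given $Z$ and the preceding symbols. By Fano's inequality the condition of Lemma 4.5 holds with a fixed $\beta>0$.

*The quantizer.* By (4.1) with $K=40$, the differences of order 80 of $b^t$ are $O(j^{-40})$ at site $t+j$. On intervals of length $n^{1/4}$ beyond $t+n^{3/4}$, the offset is therefore within $O(n^{-10})$ of a polynomial of degree less than 80. Thus $b^t_W$ is within $O(n^{-9})$ of a fixed subspace of dimension $O(n^{3/4})$. By Lemma 4.3, $A_nb^t_W$ is within $O(n^{-6})$ of another such subspace.

Let $Z$ be the projection of $A_nb^t_W$ on the latter subspace, rounded to mesh $n^{-4}$. By (4.5) we have $H(Z\mid\langle q\rangle_W)=O(n^{3/4}\log n)$, so that $H(Z)\lesssim\Phi(n)$.

If two pasts give the same $Z$, their offsets satisfy $\|A_n(b-\tilde b)_W\|\le n^{-3}$. Run the quantizer from both. As long as the outputs agree, (4.5) shows that the current offsets on the next block differ by $T_L$ applied to the corresponding part of $A_n(b-\tilde b)_W$. By the Lipschitz property, the two laws of $q_W$ are within $O(n^{-2})$ in total variation.

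Given the whole process, draw $w$ from the law of $-q_W$ given $Z$. Then the laws of $(b^t,w)$ and $(b^t,-q_W)$ are within $o(1)$ in total variation. Take $s=t$. The right side of (4.8) becomes

$$\gtrsim\Phi(N-t)-I(q_{[0,t)};q_{[t,N)})-H(Z)\gtrsim\Phi(N-t)-\Phi(n).$$

For the left side let $F=[t,N)$. By (4.5), and because labels take at most $e^{CN}$ values, it is

$$\lesssim H(\langle b^t+w\rangle_F)\approx H(\langle b^t-q_W\rangle_F)\approx H(\langle q-q_W\rangle_F)\approx\Phi(N-t-n).$$

Again (4.8) follows from (4.7). Given any value of $Z$, the word $w$ satisfies the condition of Lemma 4.5 with $\beta=\rho/2$ and no further side information.

*Conclusion.* On each window $W_j$ take $m$ words $w_{j,i}$. In the first case they come from independent copies of $(w,Z)$, and $\mathcal Z_j$ is the collection of the $m$ copies of $Z$. In the second case they are drawn independently given the process, and $\mathcal Z_j$ is the variable $Z$ of that window. Let $\mathcal Z=(\mathcal Z_j)_j$. Given $\mathcal Z$, all these words and $q$ are independent, and in both cases

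$$H(\langle q\rangle\mid\mathcal Z)\ge\Phi(N)-CJn.$$

For independent discrete variables in an abelian group, the inequality of Kaimanovich and Vershik [10] states that

$$H\Bigl(X+\sum_iD_i\Bigr)-H(X)\le\sum_i\bigl(H(X+D_i)-H(X)\bigr).$$

Let $D_j=\sum_i\langle w_{j,i}\rangle$. By this inequality and (4.8), $H(\langle q\rangle+D_j\mid\mathcal Z_j)\lesssim\Phi(N)$. A second application gives, for $\Sigma=\sum_{j,i}w_{j,i}$,

$$H(\langle\Sigma\rangle\mid\mathcal Z)\lesssim H\Bigl(\langle q\rangle+\sum_jD_j\Bigm|\mathcal Z\Bigr)\lesssim\gamma N+CJ^2n.\tag{4.9}$$

On the other hand, Lemma 4.5 gives $H(\Sigma\mid\mathcal Z)\ge\frac{Jn}2\log m-CJn$. We apply the inequality $H(X)\le EQ(X)+\log\sum_ze^{-Q(z)}$ conditionally on $\mathcal Z$ and $\langle\Sigma\rangle$. For $Q$ we take the quadratic function in Lemma 4.4, with $a=E(\Sigma\mid\mathcal Z)$ and with $u$ the approximation to $B_N\Sigma$ given by the label. Conditional independence gives $E\|\Sigma-a\|^2\le CmJn$. Hence

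$$H(\Sigma\mid\mathcal Z,\langle\Sigma\rangle)\lesssim\frac{Jn}2\log m-(c-\varepsilon_J)N+CJn.$$

Subtracting and comparing with (4.9), we find $c-\varepsilon_J\le\gamma+C/J^2$. This is false for large $J$. □

The last lemma turns entropy into a codebook. Let $p$ be a finitely supported law on $\mathbb O$ and let $\varepsilon\in(0,1)$. Call $x\in\mathbb O^L$ *typical* if its symbols lie in the support of $p$ and $\sum V(x_j)\le(E_pV+\varepsilon)L$. Call it *cheap* if it is within distance $\sqrt{\varepsilon L}$ of a typical word.

LEMMA 4.7. *For every $\varepsilon\in(0,1)$ there is $\eta\in(0,\varepsilon)$ with the following property. Let $p$ have mean $a$ and entropy larger than $c$, and let $\mathcal D=\{b\in\mathbb R^L:\|b-a\|\le\eta\sqrt L\}$. For large $L$ there is a set $\mathcal C\subset\mathbb O^L$ of words of norm $O(\sqrt L)$ such that:*

- *$|\mathcal C|\le e^{cL+o(L)}$, and at most $e^{(c-\eta)L}$ of its words are not cheap.*
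- *For every $b\in\mathcal D$ there is $x\in\mathcal C$ with $\|A_L(x-b)\|\le4L^{0.7}$.*

PROOF. Write $\tau=L^{0.7}$ and $\|x\|_A=\|A_Lx\|$. Let $\{b_i\}$ be a maximal $\tau$-separated subset of $\mathcal D$ for this norm.

By Lemma 4.2 there are $k=O(L^{0.95})$ singular values above $L^{0.1}$. Let $\Pi$ be the projection on the corresponding right singular vectors. Then $\|x-\Pi x\|_A=o(\tau)$ if $\|x\|=O(\sqrt L)$. Comparing volumes in the range of $\Pi$ shows that the number of points $b_i$ is at most $\prod_{i\le k}Cs_i\le e^{cL+o(L)}$.

Call $i$ *reached* if $\|x-b_i\|_A\le2\tau$ for a typical $x$. Call it *good* if $\|x-b_i\|_A\le3\tau$ for a cheap $x$. A sample $X$ from $p^{\otimes L}$ satisfies $E\|\Pi(X-a)\|^2=O(k)$. With probability tending to 1 it is therefore typical and within $2\tau$ of some $b_i$, and the index $i$ then nearly determines its label. By Lemma 4.6 at least $e^{cL-o(L)}$ indices are reached.

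Let $\nu$ be the product probability on $\mathbb O^L$ with weights proportional to $\exp(-\|x-a\|^2/(2\sigma^2))$. Take $\sigma$ large and $\eta=\sigma^{-10}$. We claim that the disjoint sets $U_i=\{x:\|x-b_i\|_A<\tau/2\}$ satisfy

$$\nu(U_i)\ge e^{-(c+\eta)L}.\tag{4.10}$$

Apply (4.2) to $Q(x)=\sigma^{-2}\|x-a\|^2+L^{-0.2}\|x-b_i\|_A^2$. Its minimum is at most $\eta^2L$. Testing with $e^c$ times the columns of $T_L$ shows that all pivots are at most $C/\sigma^2$. By Poisson summation, uniformly in $l$ and $d\le1$,

$$\sum_{x\in\mathbb O}e^{-d(x-l)^2/2}=\sqrt{\frac{\pi}{2d}}\,\bigl(1+O(e^{-\pi^2/(2d)})\bigr).$$

Summing from the last coordinate to the first, we obtain for large $\sigma$

$$\int\exp\bigl(-\tfrac12L^{-0.2}\|x-b_i\|_A^2\bigr)\,d\nu(x)\ge e^{-\eta L/2}\prod_l(1+\sigma^2L^{-0.2}s_l^2)^{-1/2}.$$

The product is at least $e^{-cL-o(L)}$, by Lemma 4.2 with $t=L^{0.05}$. Outside $U_i$ the integrand is at most $\exp(-L^{1.2}/8)$. This proves (4.10).

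Suppose that more than $e^{(c-\eta)L}$ indices are not good. The union of their sets $U_i$ has measure at least $e^{-2\eta L}$, and so has the union over the reached indices. Let $X'$ and $X''$ have the law $\nu$ conditioned on these two unions, respectively.

Marton's inequality [12] states that a law with relative entropy $D$ with respect to a product measure can be coupled with it at expected Hamming distance at most $\sqrt{LD/2}$. So $X'$ and $X''$ can be coupled to differ in at most $2\sqrt\eta L$ places on average. For $\psi(x)=(x-a)^21_{|x-a|>\sigma^2}$ we have

$$(X'_j-X''_j)^2\le4\sigma^41_{X'_j\ne X''_j}+4\psi(X'_j)+4\psi(X''_j).$$

Under $\nu$ each coordinate satisfies $Ee^{\psi/(4\sigma^2)}\le e^\eta$. By the variational formula for relative entropy, the sums $\sum\psi(X'_j)$ and $\sum\psi(X''_j)$ therefore have mean at most $12\sigma^2\eta L$. Hence $E\|X'-X''\|^2\le CL/\sigma\le\varepsilon L$.

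Thus there exist $x'\in U_i$ and $x''\in U_{i'}$ with $\|x'-x''\|^2\le\varepsilon L$, where $i$ is not good and $i'$ is reached by a typical word $x$. The word $x+x'-x''$ is cheap and within $3\tau$ of $b_i$, which is a contradiction.

For every good index we put a corresponding cheap word in $\mathcal C$. For every other index we put in a word $b_i+T_Lv\in\mathbb O^L$ with $\|v\|_\infty\le e^c$, obtained by rounding one coordinate at a time. □

**5. Proof of Theorem 3.1.** In Sections 5.1–5.3 we fix $0<r<c<\mathcal E(\mu,P)$ and show that $r$ is attainable.

There is a finitely supported law with mean $\mu$, entropy larger than $c$ and expected cost $P_1<P$. To obtain one, mix a nearly optimal law slightly with a law of mean $\mu$ and cost less than $P$, truncate it, and restore the mean with a small point mass. Mixing this law with its reflection gives laws $p_a$ of every mean $a\in[-\mu,\mu]$. They all have entropy larger than $c$ and cost $P_1$, and they live on a common finite set.

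Fix a small $\varepsilon$ and let $\eta$ be as in Lemma 4.7. Choose finitely many means $a$ such that every $y\in[-\mu,\mu]$ is within $\eta/2$ of one of them. We take $L$ large enough for all of them.

5.1. *The quantizer.* Let $d=\lceil L^{0.9}\rceil$ and $\chi_j=\min(1,(L-j)^+/d)$. Define subsets of $\mathbb R^{[0,L)}$ by

$$\mathcal V_\alpha=\{\chi u+v':\|u\|\le4L^{0.7},\ \|v'\|_\infty\le3e^c+\alpha\}.$$

By (4.1), for such $u$,

$$\|h*(\chi u)-\chi(h*u)\|\le\|u\|\sum_j|h_j|\min(1,j/d)\le CL^{1/4}.\tag{5.1}$$

Call a past $v_{<0}$ *admissible* if each of its consecutive blocks of length $L$ lies in $\mathcal V_2$. Its offset $b$ on $[0,L)$ then satisfies $\|b-y\|\le CL^{1/4}$. Indeed, the term $\chi u$ of the latest block is controlled by (5.1). By (4.1), the terms $\chi u$ of the earlier blocks contribute $O(L^{0.2})$ and the terms $v'$ contribute $O(\sqrt{\log L})$. So if $|y-a|\le\eta/2$, then the unit ball around $b$ lies in $\mathcal D$.

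We define two rules that assign to $b\in\mathcal D$ a word $q\in\mathbb O^L$ with $A_L(q-b)\in\mathcal V_0$.

- *Rule 0.* Take the first $x\in\mathcal C$ for which $u=A_L(x-b)$ has norm at most $4L^{0.7}$. Put $q=b+T_L(\chi u+v')$, with $v'=0$ on the first $L-d$ sites, so that $q=x$ there. On the other sites choose $|v'_j|\le e^c$ successively to make $q_j$ an odd integer.
- *Rule 1.* Put $q=b+T_Lv'$. At each site choose $|v'_j|\le e^c$ to make $q_j$ an odd integer, and then add $2e^c$ to $v'_j$ with probability $1/2$.

Under both rules $\|q\|=O(\sqrt L)$, so the cost of the block is $O(L)$. Suppose that Rule 0 uses a cheap word $x$, close to the typical word $x^\circ$. By (5.1), $q-x$ differs from $(1-\chi)(b-x)$ by $o(\sqrt L)$ in norm. Hence $\|q-x^\circ\|\le4\sqrt{\varepsilon L}$. By (3.1), $V(q_j)\le C(q_j-x_j^\circ)^2$ wherever $q_j\ne x^\circ_j$. Consequently

$$\sum_jV(q_j)\le(P_1+C\varepsilon)L,\tag{5.2}$$

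with $C$ independent of $\varepsilon$.

Consider the following Markov chain on pairs of a number $y$ with $|y-a|\le\eta/2$ and an admissible past. Compute the offset $b$, and draw $\xi$ uniformly from the ball of radius $1/\|A_L\|\le1$. Apply to $b+\xi$ Rule 1 with probability $\rho=1/L$ and Rule 0 otherwise. Append the block $A_L(q-b)$, which lies in $\mathcal V_1$, and shift.

The state space is compact in the product topology, and $b$ is a continuous function of the state. Only finitely many words occur, and because of $\xi$ their probabilities are Lipschitz in $b$. Hence the chain is Feller, and every stationary law with fixed $y$ defines a stationary quantizer.

5.2. *The average cost.* Under such a stationary law, let $\pi$ be the probability that a block comes from Rule 0 with a word that is not cheap. Each word of $\mathcal C$ gives rise to at most $(CL)^d=e^{o(L)}$ blocks, and Rule 1 gives rise to at most $e^{CL}$ blocks. Lemmas 4.6 and 4.7 therefore yield

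$$cL\le H(q_{[0,L)})\le\log3+cL+o(L)-\pi\eta L+\rho CL.$$

Thus $\pi\to0$ as $L\to\infty$, uniformly over the stationary laws. In view of (5.2), we can fix $\varepsilon$ and $L$ so that the expected cost per symbol is below some $P_2<P$ under every stationary law.

It follows that, for every sufficiently large multiple $\ell_0$ of $L$, the expected cost of the first $\ell_0$ symbols is at most $P_2\ell_0$ from every initial state. Otherwise there would be a sequence of violating initial states, along which $y$ converges and $\ell_0\to\infty$. A weak limit of their time-averaged laws would be stationary, with cost at least $P_2$.

Fix such an $\ell_0$. We conclude that for every $y\in[-\mu,\mu]$ and every admissible past there is a word $q$ of length $\ell_0$ and cost at most $P_2\ell_0$, such that the continuation of $v$ determined by $q=y+h*v$ has all its blocks in $\mathcal V_1$.

5.3. *Attainability.* Choose $\Omega>1$ with $c/\Omega>r$, and take $\varphi$ and $h^\lambda$ from Lemma 4.1. Let $f\in\mathcal F_\mu$ and $y_j=f(j/\lambda)$.

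Given an admissible past, take the word $q$ of Section 5.2 for the constant $y_0$, but continue $v$ by the equation

$$q_j=y_j+(h^\lambda*v)_j.\tag{5.3}$$

By Bernstein's inequality $|y_j-y_0|\le C\ell_0/\lambda$ on this stretch. Moreover $\|h^\lambda-h\|_1\to0$, the length $\ell_0$ is fixed, and $q$ and the past are bounded. Hence the two continuations differ by $o(1)$ as $\lambda\to\infty$, uniformly in $f$ and in the past. For large $\lambda$ the new past is again admissible, and the construction can be repeated indefinitely.

Start from the zero past at time $-l\ell_0$ and let $l\to\infty$ along a subsequence. This gives sequences $q$ and $v$ that satisfy (5.3) on $\mathbb Z$, with $\|v\|_\infty$ bounded independently of $f$ and $\lambda$. The sampling theorem gives $f=R_\lambda y$ for large $\lambda$. By Lemma 4.1,

$$\|f-R_\lambda q\|_\infty\le C\lambda^2e^{-c\lambda/\Omega}\le e^{-r\lambda}.$$

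Any $\ell$ consecutive symbols cost at most $P_2(\ell+2\ell_0)$, which is at most $P\ell$ for large $\ell$. This proves (2.1).

5.4. *The converse.* We adapt the counting argument of [11]. The function $\mathcal E$ is concave and finite, and $(\mu,P)$ is interior to its domain. So there are $\alpha\in\mathbb R$ and $\beta\ge0$ such that every $X$ in $\mathbb O$ with finite expected cost satisfies

$$H(X)\le\mathcal E(\mu,P)+\alpha(EX-\mu)+\beta(EV(X)-P).\tag{5.4}$$

Let $r>0$ be attainable, and fix $\Omega>1$, $0<\delta<\mu$ and a large $\lambda$. Take a real Schwartz function $\psi$ with spectrum in $[-\pi,\pi]$ and $\psi(\Omega i)=1_{i=0}$ for integer $i$. There is $\delta'>0$, independent of $\lambda$ and $T$, such that the functions

$$f=\mu-\delta+\sum_{i=1}^Tz_i\,\psi(\cdot-\Omega i),\qquad|z_i|\le\delta',$$

take values in $[\mu-2\delta,\mu]$. Restricting the $z_i$ to a grid of mesh $5e^{-r\lambda}$ leaves at least $(\delta'e^{r\lambda}/5)^T$ functions.

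By (2.1) and (3.1) their sequences $q$ are uniformly bounded. So there is $M$, independent of $T$, such that the symbols with $j/\lambda\notin[-M,\Omega T+M]$ contribute at most $e^{-r\lambda}$ to $R_\lambda q$ on $[0,\Omega T]$. Distinct functions therefore have distinct words on the remaining $\Omega\lambda T+O(1)$ sites.

As $T\to\infty$, these words have average cost at most $P+o(1)$. Since $\int\varphi=1$, their average symbol is within $2\delta+e^{-r\lambda}+o(1)$ of $\mu$. Choose one of the words uniformly at random, apply (5.4) to each of its symbols, and sum. Dividing by $T$ and letting $T\to\infty$ gives

$$r\lambda+\log(\delta'/5)\le\Omega\lambda\bigl(\mathcal E(\mu,P)+|\alpha|(2\delta+e^{-r\lambda})\bigr).$$

Let $\lambda\to\infty$, and then $\delta\downarrow0$ and $\Omega\downarrow1$, to conclude that $r\le\mathcal E(\mu,P)$. □
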